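\documentclass[twocolumn,prd,amsmath,amssymb]{revtex4}
\usepackage{bm}
\newcommand{\p}{\partial}
\newcommand{\dd}{{\rm d}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\bQ}{\bar{Q}}

\begin{document}

\title{Determinism in teleparallel gravity theories: \\
When the dynamics fixes the background structure}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The gauge formulation of teleparallel gravity splits the metric into a
background and a perturbation. The splitting is physical provided that
the field equations determine the gauge potential. We examine this
hypothesis in the nonlinear one parameter theory in vacuum, for every
nonzero value of the parameter. The characteristics consist of the light
cone and of the cones of two explicit quadratic forms, each the trace
reverse of the other. Noncharacteristic analytic data determine the
potential. On a nonempty open set of data the Cauchy problem is locally
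well posed in the smooth class, and for the group $U(2)$ almost every
small value of the field strength occurs in this set. On the other hand,
at no point with non-null axial torsion do the perturbations propagate
causally.
\end{abstract}

\maketitle

\section{Introduction}

Whether a tetrad theory of gravity can predict its own tetrad is an old
question. After teleparallel gravity had been recognized as a gauge
theory of translations \cite{hn}, Hayashi and Shirafuji \cite{hs} singled
out a family of viable Lagrangians. It depends on one parameter $\alpha$
and gives general relativity at $\alpha=0$. Kopczy\'nski \cite{kop} and
M\"uller-Hoissen and Nitsch \cite{mhn} found that the torsion need not be
fixed by its initial values. Nester \cite{nester} replied that this
happens only for special solutions. The canonical analysis of Cheng,
Chern and Nester \cite{ccn} supported him, and their generic count of six
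degrees of freedom has recently been confirmed \cite{tb}. It is also
known that a gauge symmetry of the theory linearized about flat space is
lost at the next order \cite{bd}. Field dependent constraints of this
kind have been linked to superluminal modes in Poincar\'e gauge theory
\cite{hlw,cny} and in $f(T)$ gravity \cite{ong}. A count of constraints,
however, proves neither existence nor uniqueness of solutions. The
hyperbolic formulations known to us \cite{por,cg} concern $\alpha=0$,
where only the metric is determined.

The question matters for the background structure problem. Minguzzi
\cite{ming} showed that these theories are gauge theories over four
groups, each with its own background metric. He concluded that the
splitting into background and perturbation is physical \emph{if} the
dynamics determines the potential up to gauge and coordinate changes.
This hypothesis was assumed on the strength of \cite{nester}.

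Here we replace the assumption with a criterion and a proof. From the
field strength we build a gauge invariant quadratic form $Q$, with trace
reverse $\bQ$, and we show that the evolution is governed by the
polynomial
\begin{equation}\label{chi}
\chi(\xi)=\xi^2\,Q(\xi)\,\bQ(\xi).
\end{equation}
Analytic data on a slice with conormal $n$ determine the potential if
$\chi(n)\neq0$. Smooth data give a well posed problem if $\chi$ is
strictly hyperbolic. Every value of the field strength with $Q\neq0$
occurs in a solution. We also prove that causal propagation fails at
every point where the axial torsion is not null, however small it may be.
To our knowledge the factorization (\ref{chi}), the well-posedness
theorem and the last statement are all new.

Greek indices refer to coordinates and Latin indices to the tetrad. The
latter are moved with $\eta={\rm diag}(1,-1,-1,-1)$, and
$\epsilon_{0123}=1$. We write $\p_a=e^\mu_a\p_\mu$, acting on tetrad
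components as on scalars, and $(x\wedge y)_{ab}=x_ay_b-x_by_a$. The
symbols $\nabla$ and $R_{ab}$ refer to the Levi-Civita connection.
Throughout, $\alpha\ne0$ and there is no matter.

\section{Gauge potential and field equations}

We first recall the construction of \cite{ming}. Let $G$ be a
four-dimensional group whose Lie algebra has an ad-invariant Lorentzian
metric. In an orthonormal basis $\tau_a$ the structure constants are
$f_{abc}=v^d\epsilon_{dabc}$. According as $v$ is zero, timelike,
spacelike or null, the algebra is that of $T_4$, $U(2)$,
$GL(2,\mathbb R)$ or the centrally extended Euclidean group of the plane.
A potential $A$, a $G$-valued field $\phi$ and a length $a$ define the
tetrad $\tau_ae^a=a(A-\phi^{-1}\dd\phi)$. Where the field strength $F$
vanishes, the metric is the bi-invariant metric of $G$, which is the
background.

We use the gauge $\phi=1$, in which
$\dd e^a=\frac12T^a{}_{bc}\,e^b\wedge e^c$ with
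\begin{equation}\label{TF}
T_{abc}=aF_{abc}-\frac1a f_{abc}.
\end{equation}
To determine the potential up to gauge and coordinate changes is thus to
determine this tetrad up to coordinate changes. Note that
$[\p_b,\p_c]=-T^a{}_{bc}\p_a$. With $T_c=T^a{}_{ca}$ and $D_c=\p_c+T_c$,
the divergence of a vector is $D_cX^c$.

Define the dual torsion and the axial vector,
\begin{equation}
S^{abc}=\tfrac12\epsilon^{bcde}T^a{}_{de},\qquad V^c=S_b{}^{bc},
\end{equation}
and the quadratic forms
\begin{equation}\label{Q}
Q(\xi)=S^{abc}\xi_a\xi_bV_c,\qquad \bQ(\xi)=Q(\xi)-\tfrac12V^2\xi^2 .
\end{equation}
They do not contain $\alpha$. As functions on the cotangent bundle they
are gauge invariant, because $G$ acts on Latin indices by Lorentz
transformations. From the definitions,
\begin{equation}\label{alg}
Q(V)=0,\qquad \tr Q=V^2=-\tr\bQ .
\end{equation}

The Lagrangian of \cite{hs,ming} is that of teleparallel general
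relativity plus the term $\frac32\alpha T_{[abc]}T^{[abc]}=-\alpha V^2$.
Up to a constant factor and a divergence it equals
$\sqrt{-g}\,(R+\alpha V^2)$. Put
$\delta e_a=(s_{ab}+\lambda_{ab})e^b$, with $s$ symmetric and $\lambda$
antisymmetric. From
$V^\mu=-\epsilon^{\mu\nu\rho\sigma}e_{a\nu}\p_\rho e^a_\sigma$ we get
\begin{equation*}
e^c_\mu\,\delta(\sqrt{-g}\,V^\mu)=\sqrt{-g}\,
(2s_{ab}S^{abc}+\epsilon^{abcd}\p_d\lambda_{ab}),
\end{equation*}
and hence
\begin{equation}\label{var}
\delta\!\int\!\sqrt{-g}\,V^2=\int\!\sqrt{-g}\,
(\Theta^{ab}s_{ab}+\epsilon^{abcd}\lambda_{ab}B_{cd}),
\end{equation}
where
\begin{align*}
\Theta^{ab}&=4Q^{ab}+2V^aV^b-V^2\eta^{ab},\\
B_{ab}&=D_aV_b-D_bV_a .
\end{align*}
The Einstein tensor must therefore equal $\alpha\Theta/2$, and the field
equations are
\begin{equation}\label{field}
R_{ab}=\alpha(2\bQ_{ab}+V_aV_b),\qquad B_{ab}=0 .
\end{equation}
The variation (\ref{var}) vanishes when $\delta e^a$ is a Lie derivative.
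Consequently $\nabla_a\Theta^{ab}$ is, for any tetrad, a linear
homogeneous expression in $B$ and $\nabla B$.

\section{Characteristics}

The principal part of (\ref{field}) is degenerate even after the
coordinates are fixed. Following the idea of Velo and Zwanziger
\cite{vz}, we adjoin differential consequences. Regard $V_a$ as
independent of the tetrad, with $Q$ and $\bQ$ still given by (\ref{Q}).
Let $H^\mu=g^{\rho\sigma}\Gamma^\mu_{\rho\sigma}$, treated as a vector in
the given chart. For the twenty unknowns $U=(e^a_\mu,V_a)$ consider the
twenty-two expressions
\begin{align}
E^{(1)}_{ab}&=R_{ab}-\nabla_{(a}H_{b)}-\alpha(2\bQ_{ab}+V_aV_b),
\nonumber\\
E^{(2)c}&=V^c-S_b{}^{bc},\nonumber\\
E^{(3)}_{ab}&=B_{ab}+\tfrac12(H\wedge V)_{ab},\label{E}\\
E^{(4)}&=D_aV^a+\tfrac12S^{abc}T_{abc},\nonumber\\
E^{(5)}&=S^{abc}V_c\,\p_aV_b .\nonumber
\end{align}
Their orders are $m_1=2$ and $m_i=1$ for $i>1$. For arbitrary $U$ they
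satisfy
\begin{equation}\label{ids}
\begin{gathered}
D_cE^{(2)c}-E^{(4)}=0,\\
\epsilon^{abcd}V_d\,(D_a+\tfrac12H_a)E^{(3)}_{bc}+2E^{(5)}=0 .
\end{gathered}
\end{equation}
The first identity is $\dd(e_a\wedge\dd e^a)=\dd e_a\wedge\dd e^a$. In
the second, the terms containing $T_a+\frac12H_a$ cancel by antisymmetry,
and what is left is $\epsilon^{abcd}V_d[\p_a,\p_b]V_c=-2E^{(5)}$. Thus a
solution of (\ref{field}) in harmonic coordinates, $H=0$, satisfies
$E=0$.

Let us compute the principal symbol $\sigma(\xi)$ of the linearization of
(\ref{E}). Write
\begin{equation*}
w_a=\delta V_a,\qquad w'=w+\tfrac12(\tr s)V,\qquad
\ell_c=\xi^a\lambda_{ac}.
\end{equation*}
At highest order
\begin{align*}
\delta T_{abc}&=\xi_b(s+\lambda)_{ac}-\xi_c(s+\lambda)_{ab},\\
\delta H_c&=2\xi^as_{ac}-\xi_c\tr s .
\end{align*}
Hence $\delta(T_c+\frac12H_c)=\frac12\xi_c\tr s-\ell_c$. The cancellation
of $\xi^as_{ac}$ is the reason for adding $H\wedge V$ to $B$. We find
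\begin{align}
\sigma_1&=-\xi^2s,\nonumber\\
\sigma_2^c&=-\epsilon^{bcde}\xi_d\lambda_{be},\nonumber\\
\sigma_3&=\xi\wedge w'-\ell\wedge V,\label{sym}\\
\sigma_4&=\xi\cdot w-\ell\cdot V+2S^{abc}\xi_b\lambda_{ac}+\dots,
\nonumber\\
\sigma_5&=S^{abc}\xi_aw_bV_c
+\epsilon^{bcde}V_c\,\xi_d\lambda^a{}_e\,\p_aV_b+\dots,\nonumber
\end{align}
where the dots stand for terms linear in $s$.

We now eliminate the unknowns without ever dividing. The sign $\equiv$
will denote equality modulo combinations of the rows (\ref{sym}) with
coefficients polynomial in $\xi$, $T$, $V$ and $\p V$. First,
$\xi^2s\equiv0$, so the dots drop out of any row multiplied by $\xi^2$.
The second row says $\xi\wedge\lambda\equiv0$. Contracting this relation
and $\sigma_3$ with $\xi$, we get
\begin{equation}\label{s1}
\xi^2\lambda\equiv\xi\wedge\ell,\qquad
\xi^2w\equiv(\xi\cdot w')\,\xi-(\xi\cdot V)\,\ell .
\end{equation}
The exterior product of $\sigma_3$ with $\xi$ gives
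$\xi\wedge\ell\wedge V\equiv0$. Contract this with $S^{abc}\xi_a$ and set
$X=S^{abc}\xi_a\xi_b\ell_c$, $Y=S^{abc}\xi_a\ell_bV_c$. Then
\begin{equation}\label{s2}
Q\,\ell\equiv Y\xi+XV .
\end{equation}
In $\xi^2\sigma_5$ the second term reduces, by (\ref{s1}), to a
contraction of $\xi\wedge\ell\wedge V$. The first term then yields
\begin{equation}\label{s3}
Q\,(\xi\cdot w')\equiv(\xi\cdot V)\,Y .
\end{equation}
Multiplying (\ref{s1}) by $Q$ and using (\ref{s2}) and (\ref{s3}),
\begin{equation}\label{s4}
\xi^2Q\,\lambda\equiv X\,\xi\wedge V,\qquad
\xi^2Q\,w\equiv-X(\xi\cdot V)\,V .
\end{equation}
Finally, inserting (\ref{s4}) in $\xi^2Q\,\sigma_4$ gives
\begin{equation*}
0\equiv X\{-(\xi\cdot V)^2-[\xi^2V^2-(\xi\cdot V)^2]+2Q\}=2\bQ X .
\end{equation*}
Therefore $\chi s\equiv0$, $\chi\lambda\equiv0$ and $\chi w\equiv0$. In
other words there is a polynomial matrix $Z$, homogeneous of degree
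$6-m_i$ in $\xi$ on the $i$th group of rows, such that
\begin{equation}\label{left}
Z\sigma=\chi\,\mathbf 1_{20}.
\end{equation}

We need a companion relation. Let $J(\xi)$ be the principal symbol of
(\ref{ids}). Its two rows are $\xi_c$, acting on the second group, and
$\epsilon^{abcd}\xi_aV_d$, acting on the third, and $J\sigma=0$. Suppose
that $\chi$ is not the zero polynomial, so that $V\neq0$. By (\ref{left}),
$\sigma$ has rank twenty over the rational functions of $\xi$, so the
rows of $J$ span its left kernel. Since $(\chi-\sigma Z)\sigma=0$, there
is a rational matrix $N$ with
\begin{equation}\label{right}
\sigma Z+NJ=\chi\,\mathbf 1_{22}.
\end{equation}
The rows of $J$ occupy different columns, and the entries of either row
have no common factor. Hence $N$ is polynomial in $\xi$. Its coefficients
are the unique solution of an injective linear system, so they depend
analytically on the fields.

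Diagonalizing a system by its matrix of cofactors is classical
\cite{cb66}, but the determinant usually has repeated factors, and one is
then confined to Gevrey classes. The point of (\ref{left}) and
(\ref{right}) is that each of the three factors of $\chi$ appears only
once.

\section{Evolution of the potential}

Let $\Sigma$ be the spacelike hypersurface $t=0$ and let $n=\dd t$. The
Cauchy data are $e^a_\mu$ and $\p_te^a_\mu$ on $\Sigma$. They fix $T$ and
$V$ there, and the equations $n^aB_{ab}=0$ and $E^{(4)}=0$ then fix
$\p_tV$. We call the data \emph{admissible} if they satisfy the following
eight constraints: the four normal components of the Einstein equation,
the three tangential components of $B=0$, and $E^{(5)}=0$. The data of
any solution are admissible.

The derivatives $\p_te^a_t$ do not enter $T$. A coordinate change
$x^\mu\to x^\mu+\frac12t^2y^\mu$ alters only these data, and shifts $H$
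by a nonzero multiple of $y$. We may thus assume $H=0$ on $\Sigma$. For
admissible data $E^{(2)},\dots,E^{(5)}$ then vanish on $\Sigma$.

Assume $\chi(n)\neq0$. We claim that there is exactly one formal power
series in $t$ with these data which solves $E=0$. By (\ref{left}),
$\sigma(n)$ is injective, and by (\ref{right}) its image is $\ker J(n)$.
Suppose that $U$ has been fixed through order $t^r$ so that
$E^{(i)}=O(t^{r+1-m_i})$. This holds for $r=1$. On $\Sigma$ we have
\begin{equation*}
\p_t^{\,r+1-m_i}E^{(i)}=\sigma_i(n)\,\p_t^{\,r+1}U+k_i,
\end{equation*}
where $k$ is already known. Differentiating (\ref{ids}) $r-1$ times gives
$J(n)k=0$. Hence exactly one value of $\p_t^{\,r+1}U$ makes all these
derivatives vanish, which proves the claim.

Now replace $\xi_\mu$ by $\p_\mu$ in $Z$, with the coefficients on the
left. By (\ref{left}), the equation $Z(\p)E=0$ is equivalent to
\begin{equation}\label{six}
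\chi^{\mu_1\dots\mu_6}(U,\p U)\,\p_{\mu_1}\!\cdots\p_{\mu_6}U
=\Phi(U,\dots,\p^5U),
\end{equation}
with $\Phi$ analytic. We take its Cauchy data from the formal solution.
Since $\Sigma$ is noncharacteristic, any smooth solution of this problem
has the formal solution as its Taylor series, so $E$ vanishes to infinite
order on $\Sigma$. For analytic data the Cauchy-Kowalevski theorem
provides an analytic solution of (\ref{six}), and then $E=0$.

For smooth data we assume that $\chi$ is \emph{strictly hyperbolic} with
respect to $n$: the equation $\chi(\tau n+\xi)=0$ has six distinct real
roots $\tau$ for each real $\xi$ not parallel to $n$. This is an open
condition. We use Leray's theorem \cite{leray} in the following form.
Consider a quasilinear system whose principal part is a single scalar
operator, and whose coefficients and right-hand side are smooth functions
of the point and of the lower derivatives. If the operator is strictly
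hyperbolic on smooth initial data, then locally there is a unique smooth
solution, and it depends continuously on the data.

This solves (\ref{six}). To see that $E=0$, apply $\sigma(\p)$ to
$Z(\p)E=0$, apply $N(\p)$ to (\ref{ids}), and add. By (\ref{right}),
\begin{equation*}
\chi(\p)E^{(i)}=\sum_jL_{ij}E^{(j)},
\end{equation*}
where $L_{ij}$ is a linear operator of order at most $5+m_i-m_j$. Adjoin
the first derivatives of $E^{(2)},\dots,E^{(5)}$ as unknowns. The result
is a linear homogeneous system with principal part $\chi(\p)$ and zero
data. Hence $E=0$.

In both cases it remains to show that $H=0$. We have
$B=-\frac12H\wedge V$. The divergence of the trace reverse of $E^{(1)}=0$
reads
\begin{equation}\label{wave}
\nabla^a\nabla_aH_b+R_{bc}H^c=-\alpha\nabla^a\Theta_{ab}.
\end{equation}
By the remark after (\ref{field}), the right-hand side is linear and
homogeneous in $H$ and $\nabla H$. As in general relativity \cite{fb},
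the Einstein constraints and $H|_\Sigma=0$ give $\p_tH|_\Sigma=0$. So
$H=0$, and (\ref{field}) holds.

Conversely, take any solution with the same data, and pass to harmonic
coordinates that agree with the given ones to first order on $\Sigma$. It
then satisfies $E=0$, and so it solves (\ref{six}) with the same Cauchy
data. We have proved our first result.

\emph{Admissible analytic data with $\chi(n)\ne0$ have, near each point
of $\Sigma$, an analytic development. It is unique among analytic
solutions up to gauge and coordinate changes. If $\chi$ is strictly
hyperbolic with respect to $n$, existence and uniqueness hold in the
smooth class, and in harmonic coordinates the potential depends
continuously on the data.}

Let us show that the constraints place no restriction on the field
strength at a point. Fix a value of $T$ and a timelike $n$ with
$\chi(n)\neq0$. Choose an analytic tetrad having this torsion at a point
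$p$, and an analytic $V$ such that
\begin{equation}\label{twelve}
E^{(2)}=0,\quad B=0,\quad E^{(4)}=0,\quad E^{(5)}=0
\end{equation}
at $p$. These conditions prescribe $V_a$, $\p_{[a}V_{b]}$, and the
contractions of $\p_{(a}V_{b)}$ with $\eta$ and with $Q$. They can be
met because $\eta$ and $Q$ are independent. Indeed $Q=c\,\eta$ and
(\ref{alg}) would give $0=cV^2=4c^2$.

Take Gaussian coordinates on an analytic $\Sigma$ through $p$ with
conormal $n$ there. Describe the tetrad by the induced metric $h$, the
extrinsic curvature $K$, and the Lorentz transformation $\Lambda$ that
relates it to the Gram-Schmidt tetrad. The Jacobian of the twelve
equations (\ref{twelve}) with respect to $(\p_t\Lambda,\p_tV)$ is the
restriction of $\sigma(n)$ to $s=0$. It is injective and is annihilated
by $J(n)$. By the implicit function theorem, ten of the equations express
$(\p_t\Lambda,\p_tV)$ through $K$ and through $h$, $\Lambda$, $V$ and
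their first tangential derivatives. The other two are
\begin{equation}\label{two}
n_cE^{(2)c}=0,\qquad \epsilon^{abcd}n_aV_d\,\p_bV_c=0,
\end{equation}
which contain neither $K$ nor time derivatives.

Since $Q(n)\ne0=Q(V)$, we have $n\wedge V\neq0$. Pick a coordinate $z$ on
$\Sigma$ with $z(p)=0$ and $n\wedge\dd z\wedge V\ne0$. We modify the
chosen fields by six unknown functions:
\begin{itemize}
\item the angle of a rotation of the tetrad in the plane orthogonal to
$n$ and $\dd z$;
\item the component of $V$ along a fixed direction independent of $n$,
$\dd z$ and $V(p)$;
\item a conformal factor of $h$;
\item the three components $K^{zj}-h^{zj}\tr K$.
\end{itemize}
Equations (\ref{two}) can be solved for the $z$ derivatives of the first
two functions. The Hamiltonian constraint then gives the second $z$
derivative of the conformal factor, and the momentum constraints give the
$z$ derivatives of the last three functions. This is a Cauchy-Kowalevski
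system in $z$. Solve it with the unmodified fields as data on $z=0$.
Because (\ref{two}) already held at $p$, the values at $p$ of $K$ and of
the first derivatives of $h$, $\Lambda$, $V$ are unchanged. So is $T(p)$.

\emph{For every value of $F$ and every timelike $n$ with $\chi(n)\ne0$
there are admissible analytic data, and hence a solution, with this field
strength and this conormal at a point.}

Such an $n$ exists exactly when $Q\neq0$, that is, for $F$ outside a
proper algebraic subset.

\section{Causality}

Consider a smooth solution and a point $p$ at which $V^2\ne0$. Let
$\Gamma$ be the open cone of timelike covectors at $p$ that are positive
on past directed vectors, and let $\mathcal T=\mathbb R^4+i\Gamma$. Recall
that $\zeta^2\neq0$ on $\mathcal T$. A zero of $\chi$ in $\mathcal T$
signals either a superluminal or a non-hyperbolic mode. We show that
there always is one.

Suppose that a real quadratic form $q$ has no zero in $\mathcal T$. Then
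it has a fixed sign on $\Gamma$, say positive. Take $n\in\Gamma$ and let
$\Pi$ be its $q$-orthogonal hyperplane. We have $q\le0$ on $\Pi$, since
otherwise some $\xi\in\Pi$ has $q(\xi)=q(n)$, and $q(\xi+in)=0$. Thus
$\Pi$ misses $\Gamma$ and is spacelike or null. If it is spacelike, an
adapted orthonormal basis gives $\tr q>0$. If it is null, take a basis of
two null covectors $k,k'\in\overline\Gamma$ with $k\cdot k'=1$ and two
orthonormal spacelike covectors $y_1,y_2$ orthogonal to them, such that
$k,y_1,y_2$ span $\Pi$. Then $q(k)=0$, and $q(k+\tau k')\geq0$ for
$\tau>0$ gives $q(k,k')\ge0$. So
\begin{equation*}
\tr q=2q(k,k')-q(y_1)-q(y_2)\geq0 .
\end{equation*}
In either case a nonzero trace has the sign that $q$ has on $\Gamma$.

If neither $Q$ nor $\bQ$ had a zero in $\mathcal T$, then by (\ref{alg})
they would have opposite signs on $\Gamma$. But they agree on the light
cone, so both would vanish there, and $Q=c\,\eta$. As we have seen this
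forces $c=0$, contradicting $\tr Q\neq0$.

The zero can be chosen simple. If the form in question has rank at least
two, its regular zeros are dense among its complex zeros. If it has rank
one, it is the square of a linear form that vanishes somewhere in
$\Gamma$. In a suitable frame it is then a multiple of $\xi_3^2$. The
other form, being its trace reverse, is a multiple of
$\xi_0^2-\xi_1^2-\xi_2^2+\xi_3^2$. This has rank four and is not
semidefinite on any hyperplane, so it has zeros in $\mathcal T$. Finally,
$Q-\bQ=\frac12V^2\zeta^2$ does not vanish on $\mathcal T$. We conclude
that there is $\zeta\in\mathcal T$ with
\begin{equation}\label{zeta}
\chi(\zeta)=0,\qquad \frac{\p\chi}{\p\xi}(\zeta)\neq0,\qquad
\zeta\wedge V\ne0,
\end{equation}
the last condition being achieved by a small displacement within the zero
set.

It remains to prove that this mode is neither pure gauge nor removed by a
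hidden constraint. Take harmonic coordinates centered at $p$, with $t$ a
time function. Let $\mathcal D$ be the part of the causal past of $p$
with $t\geq-t_0$, for small $t_0>0$, and let $\mathcal D_0$ be its base.
Let $I$ be a linear combination, with constant coefficients, of the
$T_{abc}$ and their tetrad derivatives. If $\dd I(p)=0$, the linear
perturbation $\delta I(p)$ is unaffected by coordinate changes. We call
the propagation \emph{causal} at $p$ if for each such $I$ there are $C$
and $r$ for which
\begin{equation}\label{est}
|\delta I(p)|\le C\left(\|\delta e\|_{C^r(\mathcal D_0)}
+\|\mathsf L\,\delta e\|_{C^r(\mathcal D)}\right)
\end{equation}
for all smooth $\delta e$. Here $\mathsf L$ is the linearization of
(\ref{field}), and the first norm includes time derivatives. This asks
only that observables depend continuously on the data and sources in
their causal past, with any finite loss of derivatives. We violate
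(\ref{est}) by the method of asymptotic solutions \cite{lax,ip}.

By the first three rows of (\ref{sym}), a vector in $\ker\sigma(\zeta)$
has
\begin{equation*}
s=0,\qquad\lambda=c_1\,\zeta\wedge V,\qquad
w=-c_1(\zeta\cdot V)V+c_2\,\zeta .
\end{equation*}
The last two rows become $c_2\zeta^2+2c_1\bQ=0$ and $c_2Q=0$. So the
kernel is one-dimensional and we may take $c_1=1$.

By (\ref{zeta}), the eikonal equation $\chi(x,\dd\psi)=0$ has a formal
solution $\psi=\zeta_\mu x^\mu+O(x^2)$. We look for
$\delta U=e^{i\omega\psi}u$, where $u$ is a formal power series in $x$
and $1/\omega$. After division by the appropriate powers of $i\omega$,
the linearization of (\ref{E}) acts on $u$ as
$\sigma(x,\dd\psi)+O(1/\omega)$. Any square operator of this type whose
leading matrix is invertible at $p$ is invertible on formal series.

Since $J(\zeta)$ has rank two, the linearized identities (\ref{ids})
express two of the equations through the other twenty. We discard those
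two. The remaining square symbol $\sigma^\circ$ has the same kernel as
$\sigma$, and by (\ref{left}) the matrix $\chi\,(\sigma^\circ)^{-1}$ is
regular near $(p,\zeta)$.

Use an invertible $19\times19$ block to eliminate nineteen unknowns. One
scalar equation remains, whose leading symbol is the Schur complement
$\Delta$. As $1/\Delta$ is an entry of $(\sigma^\circ)^{-1}$, we have
$\chi=\gamma\Delta$ with $\gamma$ regular. At $(p,\zeta)$ we have
$\Delta=0$, so (\ref{zeta}) gives $\gamma\ne0$ and
$\p\Delta/\p\xi\neq0$. Thus $\Delta(x,\dd\psi)=0$. The successive orders
in $1/\omega$ are transport equations along the nonvanishing vector
$\p\Delta/\p\xi_\mu$. They can be solved recursively in power series, with
the kernel vector above as the leading value at $p$.

This gives $\delta E=0$. The linearization of (\ref{wave}) has the
invertible leading symbol $\zeta^2$, so $\delta H=0$ as well. Hence
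$\mathsf L\,\delta e=0$ as a formal series.

By Borel's lemma, choose smooth $\psi$ and $u$ with these Taylor series.
For small $t_0$ we have ${\rm Im}\,\psi\geq c|x|$ on $\mathcal D$, with
$c>0$. Each derivative of $\mathsf L\,\delta e$ is bounded there by a
fixed power of $\omega$ times $C_M(|x|+1/\omega)^Me^{-c\omega|x|}$, for
every $M$. On $\mathcal D_0$ each derivative of $\delta e$ is
exponentially small. So the right-hand side of (\ref{est}) tends to zero
as $\omega\to\infty$. On the other hand, at $p$,
\begin{equation*}
\delta(\p_0^{\,j}T_{abc})=(i\omega)^{j+1}
\left[\zeta_0^{\,j}\,\zeta_a(\zeta\wedge V)_{bc}+O(1/\omega)\right],
\end{equation*}
where $\p_0$ is the timelike tetrad derivative and $\zeta_0\neq0$. Fix a
component for which $\zeta_a(\zeta\wedge V)_{bc}\neq0$. The five
functions $\p_0^{\,j}T_{abc}$, $0\le j\le4$, have linearly dependent
differentials at $p$. A nontrivial real combination $I$ of them therefore
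has $\dd I(p)=0$, and $|\delta I(p)|\to\infty$. Either the real or the
imaginary part of $\delta e$ contradicts (\ref{est}).

\emph{For every $\alpha\neq0$ and every smooth solution, the propagation
fails to be causal at each point where $V^2\neq0$.}

If in addition $Q$ has signature $(2,2)$, more is true. For every
timelike $n$ there is then a zero $\xi+in$ of $Q$, and the proof applies
to an arbitrarily wide cone $\mathcal D$ based on a slice with conormal
$n$. In that case no finite speed of propagation restores (\ref{est}).

\section{The four backgrounds}

At $F=0$, Eq.~(\ref{TF}) gives $V=-3v/a$ and
$S^{abc}=\frac13(\eta^{ab}V^c-\eta^{ac}V^b)$. Hence
\begin{equation}\label{back}
\begin{aligned}
Q&=\frac3{a^2}\left[v^2\xi^2-(v\cdot\xi)^2\right],\\
\bQ&=-\frac3{2a^2}\left[v^2\xi^2+2(v\cdot\xi)^2\right].
\end{aligned}
\end{equation}
The bi-invariant metric has $R_{ab}=(v_av_b-v^2\eta_{ab})/2a^2$, and
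$B=0$. By (\ref{field}), the non-Abelian backgrounds are themselves
vacuum solutions exactly when $\alpha=1/6$. This is the value at which
the structure constants drop out of the gauge Lagrangian of \cite{ming}.
The statements below concern the value of $F$ at a point, and by Sec.~IV
they are realized by solutions for every $\alpha\neq0$.

\begin{itemize}
\item[a)] $T_4$. Here $Q=0$ at $F=0$, and determinism does fail, in the
way found in \cite{kop}. Boost the Cartesian tetrad of flat space in the
$(t,z)$ plane with an arbitrary rapidity $\beta(t,z)$. Then $V=0$ and
(\ref{field}) holds, while $F\neq0$ wherever $\dd\beta\ne0$. Since $\chi$
is homogeneous in $T$, both behaviors found in b) and c) occur for
arbitrarily small $F$.

\item[b)] $U(2)$. At $F=0$ every timelike $n$ not parallel to $v$ has
$\chi(n)\neq0$. For small $a^2F$ the vector $V$ is timelike. In its rest
frame (\ref{alg}) and (\ref{back}) give
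\begin{equation*}
Q/V^2=2\xi_0\,\bm b\cdot\bm\xi-\bm\xi\cdot\mathsf C\bm\xi,
\end{equation*}
with $\bm b$ small and $\mathsf C$ close to one third of the identity.
Suppose $\bm b\neq0$ and take the timelike covector
$n=(1,\mathsf C^{-1}\bm b)$. For $\xi=\tau n+(0,\bm k)$ with
$|\bm k|=1$,
\begin{equation*}
Q/V^2=\tau^2\,\bm b\cdot\mathsf C^{-1}\bm b-\bm k\cdot\mathsf C\bm k .
\end{equation*}
The two roots of $Q$ are real, opposite and large. Those of $\xi^2$ are
near $\pm1$, and those of $\bQ$ are near $\pm1/\sqrt3$. So $\chi$ is
strictly hyperbolic with respect to $n$.

The excluded values of $F$ obey the polynomial equation $Q^{ab}V_b=0$,
which is not an identity. Indeed, with $v$ along the time axis, add to
the background the components $S^{010}=S^{212}=\kappa$ and their
antisymmetric partners. This leaves $V$ unchanged and adds
$\kappa V_0\,\xi_0\xi_1$ to $Q$.

\item[c)] $GL(2,\mathbb R)$. Take $v$ along the third axis. At $F=0$ a
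timelike $n$ has $\chi(n)\neq0$ unless $n_0^2=n_1^2+n_2^2+3n_3^2$. Now
add $S^{313}=-S^{212}=\kappa$ and their antisymmetric partners. This
leaves $V$ unchanged and adds $\kappa V_3\,\xi_1\xi_3$ to $Q$, which then
has signature $(2,2)$. So the propagation has no finite speed on an open
set of field strengths that accumulates at $F=0$.

\item[d)] Extended Euclidean group. At $F=0$ we have
$Q=\bQ=-3(v\cdot\xi)^2/a^2$ with $v$ null, so $\chi(n)\neq0$ for every
timelike $n$.
\end{itemize}

To summarize, for the three non-Abelian groups the condition
$\chi(n)\neq0$ holds at $F=0$ for almost every timelike $n$, and so it
persists for all sufficiently small $F$. For $U(2)$, almost every small
value of $F$ also admits slices on which the smooth problem is well
posed.

\section{Conclusions}

We have turned the hypothesis under which the background splitting of
\cite{ming} is physical into an algebraic test on the field strength.
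When $Q(n)\bQ(n)\neq0$, analytic data determine the potential. When
$\xi^2Q\bQ$ is strictly hyperbolic, the nonlinear Cauchy problem is
locally well posed for smooth data. The test separates the backgrounds:
it fails on the Minkowski background, while the three non-Abelian ones
pass its analytic form. The same two quadratic forms show that the
potential never propagates causally where the axial torsion is not null.
Since they do not contain $\alpha$, taking the parameter small does not
remove this effect.

The results have limits. They are local and concern the vacuum equations.
Genericity refers to the value of $F$ at a point; we have not proved a
density statement in the space of global data. We have not classified the
solutions with $Q=0$, nor decided smooth well-posedness when the cones
touch or cross, nor treated causality where $V^2=0$. Finally,
superluminal propagation does not by itself imply closed signal curves,
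and whether these can form from regular data remains open.

\end{document}
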